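\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prps}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{axm}{Axiom}
\newtheorem{defn}{Definition}
\newtheorem{exm}{Example}
\newcommand{\B}{\mathcal B}
\newcommand{\cco}{\overline{\mathrm{co}}\,}

\title{Inertial Updating on Arbitrary State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We characterize the updating rules that minimize a continuous, strictly convex distance from the prior, for every measurable state space and every collection of events. Dominiak, Kovach, and Tserenjigmid (2023) did this for finitely many states using Dynamic Coherence. Our axiom also restricts cycles of events that almost close, and it reduces to theirs when there are finitely many events. When every event is observable, their equivalence fails on every infinite $\sigma$-algebra, and no minimum distance rule exists at all unless the state space is essentially countable. In the countable case, a limit version of Dynamic Coherence characterizes continuous distances, and strict convexity adds no restriction. Our axioms contain an existential quantifier, and we prove that it cannot be removed.

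\section{Introduction}

A decision maker (DM) who learns that an event has occurred must replace her prior with a belief concentrated on that event. In the Inertial Updating (IU) model of Dominiak, Kovach, and Tserenjigmid (2023), henceforth DKT, she picks the one that is subjectively nearest to her prior. The main theorem of DKT says that, for a consequentialist expected utility maximizer, IU is equivalent to the Dynamic Coherence axiom of Ortoleva (2012), and that the distance can be taken continuous and strictly convex. The theorem assumes finitely many states, which leaves out most models with real-valued types or unbounded horizons. DKT remark in a footnote that their model extends easily to infinite state spaces.

Their theorem does not, for two reasons. First, a dynamically coherent DM may have no real-valued distance. Second, she may have a distance but no continuous one. Both problems arise with countably many states (Proposition \ref{fail}).

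Our main result, Theorem \ref{main}, gives a necessary and sufficient condition for a continuous, strictly convex distance, with no restriction on the state space or on the observable events. Dynamic Coherence concerns cycles in which each event is certain given the next. Our axiom, Strong Dynamic Coherence, also covers chains in which each event is nearly certain given the next, provided the total surprise is small. The theorem shows as well that a continuous, strictly quasi-convex distance can always be replaced by a strictly convex one. Measuring surprise by probability gives exactly the Lipschitz distances in this class. With finitely many events the axiom is Dynamic Coherence, so the theorem of DKT is a special case.

A leading attraction of IU is that it can be \emph{complete}, assigning a posterior to every event. Section \ref{complete} determines how far this goes. A complete IU rule exists only if the $\sigma$-algebra is generated by a countable partition (Theorem \ref{imposs}). Thus no real-valued distance, however irregular, selects a unique posterior for every nonempty Borel subset of $[0,1]$. On the remaining spaces we recover a three-way equivalence like that of DKT, between a continuous distance, a limit version of Dynamic Coherence, and a continuous, strictly convex distance (Theorem \ref{count}). We apply it to conditional probability systems.

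For continuous distances, our axioms ask that coherence hold for \emph{some} way of measuring surprise. Section \ref{limits} shows that an existential clause is unavoidable (Theorem \ref{nonco}). Section \ref{lit} discusses related work, and the proofs are in the appendix.

\section{Model}

\subsection{Basic Setup}

Let $(S,\B)$ be a measurable space, and let $\Sigma\subseteq\B\setminus\{\emptyset\}$ be any collection with $S\in\Sigma$. Its members are the \emph{events} that the DM may observe. We call $\Sigma$ \emph{complete} if $\Sigma=\B\setminus\{\emptyset\}$. When we say that $S$ is countable, we take $\B=2^S$.

Let $X$ be a finite set of outcomes. An act is a measurable map from $S$ to the lotteries $\Delta(X)$ with finitely many values. The act $fBg$ equals $f$ on $B$ and $g$ elsewhere. The primitive is a family $\{\succsim_E\}_{E\in\Sigma}$ of preferences over acts.

A \emph{belief} is a countably additive probability on $\B$. The set of beliefs is $\Delta(S)$, and $\Delta(E)=\{\pi:\pi(E)=1\}$. Topological notions refer to the variation norm $\|\cdot\|$, which is the $\ell^1$ norm when $S$ is countable. We write $\delta_s$ for a point mass and $\cco$ for the closed convex hull.

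\subsection{Inertial Updating}

\begin{defn}[IU]
The family $\{\succsim_E\}$ has an \textbf{IU representation} if there are a nonconstant $u:X\to\mathbb R$ and a function $d:\Delta(S)\to\mathbb R$ such that, for every $E\in\Sigma$, the function $d$ has a unique minimizer $\mu_E$ on $\Delta(E)$ and $\succsim_E$ is represented by $f\mapsto\int u(f)\,d\mu_E$.
\end{defn}

This is the definition of DKT. The prior $\mu=\mu_S$ is the unique global minimizer of $d$, and we call $d$ a \emph{distance} that \emph{generates} the rule $E\mapsto\mu_E$. It is \emph{strictly quasi-convex} if $d(\lambda\pi+(1-\lambda)\pi')<\max\{d(\pi),d(\pi')\}$ whenever $\pi\ne\pi'$ and $0<\lambda<1$.

\subsection{A Notion of Distance}\label{hsec}

We will need one well-behaved strictly convex function on $\Delta(S)$. By Zorn's lemma, fix a maximal family $\{\nu_i\}$ of pairwise singular beliefs. Let $\rho_i\nu_i$ be the absolutely continuous part of $\pi$ with respect to $\nu_i$. Only countably many of these parts are nonzero. What remains of $\pi$ is singular to every $\nu_i$, and so is zero by maximality. Thus $\pi\mapsto(\rho_i)$ is affine and $\|\pi-\pi'\|=\sum_i\int|\rho_i-\rho'_i|\,d\nu_i$. Define
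\begin{equation}\label{h}
h(\pi)=\sum_i\int\theta(\rho_i)\,d\nu_i,\qquad \theta(x)=\frac{x^2}{1+x}.
\end{equation}
On $[0,\infty)$ the function $\theta$ is strictly convex and $1$-Lipschitz, with $0\le\theta(x)\le x$. Hence $h$ is strictly convex and $1$-Lipschitz, with $0\le h\le1$.

\begin{exm}[Bayes' rule]
Take any prior $\mu$ and let $\Sigma=\{E\in\B:\mu(E)>0\}$. Choose $\{\nu_i\}$ to contain $\mu$. Let $a(\pi)$ be the mass of the $\mu$-absolutely continuous part of $\pi$, and put $d=h+1-a$. For $\pi\in\Delta(E)$, Jensen's inequality and the Lipschitz bound give
\[
d(\pi)\ge\mu(E)\,\theta\big(a(\pi)/\mu(E)\big)+1-a(\pi)\ge\mu(E)\,\theta\big(1/\mu(E)\big)=d\big(\mu(\cdot\mid E)\big).
\]
So on any probability space, Bayes' rule has a Lipschitz, strictly convex distance.
\end{exm}

\section{Axiomatic Characterization}

The first three axioms are those of DKT. We add the usual condition for countable additivity (Arrow, 1970), which is automatic when $S$ is finite.

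\begin{axm}[SEU Postulates]
Each $\succsim_E$ is a nontrivial weak order satisfying the Archimedean, Independence, and Monotonicity conditions of Anscombe and Aumann (1963). All the $\succsim_E$ agree on lotteries. If $p\succ_E q\succ_E r$ are lotteries and $B_k\downarrow\emptyset$ in $\B$, then $q\succ_E pB_kr$ for large $k$.
\end{axm}

\begin{axm}[Consequentialism]
Acts that agree on $E$ are indifferent under $\succsim_E$.
\end{axm}

By the Anscombe--Aumann theorem, these two axioms hold if and only if each $\succsim_E$ is an expected utility preference with a common nonconstant $u$ and a unique belief $\mu_E\in\Delta(E)$. As preferences identify the posteriors, we state the remaining axioms in terms of posteriors.

\begin{axm}[Dynamic Coherence]
If $A_1,\dots,A_n\in\Sigma$ satisfy $\mu_{A_{i+1}}(A_i)=1$ for $i<n$ and $\mu_{A_1}(A_n)=1$, then $\mu_{A_1}=\mu_{A_n}$.
\end{axm}

Every IU rule satisfies this axiom. Indeed, $d(\mu_{A_1})\le\dots\le d(\mu_{A_n})$, and $\mu_{A_1}$ is available when $A_n$ is observed.

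If $d$ is continuous, the DM also reveals something when $\mu_{A_{i+1}}(A_i)$ is only close to one. We keep track of the shortfall as follows.

\begin{defn}[Surprise Measure]
A \textbf{surprise measure} is a function $c:\Delta(S)\times\Sigma\to[0,1]$ such that
\begin{itemize}
\item[(a)] $c(\pi,E)=0$ if and only if $\pi(E)=1$;
\item[(b)] each $c(\cdot,E)$ is concave;
\item[(c)] $\sup_E|c(\pi_k,E)-c(\pi,E)|\to0$ whenever $\pi_k\to\pi$.
\end{itemize}
The leading example is \textbf{linear surprise}, $c(\pi,E)=\pi(E^c)$.
\end{defn}

Given $c$, the least total surprise of a chain from an event $A$ to a belief $\pi$ is
\[
\ell(A,\pi)=\inf\Big\{\sum_{i=1}^{n-1}c(\mu_{A_{i+1}},A_i)+c(\pi,A_n)\ :\ n\ge1,\ A_i\in\Sigma,\ A_1=A\Big\}.
\]
When $\ell(A,\pi)$ is small, $\mu_A$ is almost revealed to be at least as close to the prior as $\pi$. For a set $K$ of beliefs, let $\ell(A,K)=\inf_{\pi\in K}\ell(A,\pi)$ and
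\[
U_\epsilon(K)=\cco\{\mu_A:\ell(A,K)<\epsilon\}.
\]

\begin{defn}
A set $K\subseteq\Delta(S)$ is \textbf{transient} if $K\cap U_\epsilon(K)=\emptyset$ for some $\epsilon>0$. A belief $\pi$ is \textbf{recurrent} if $\{\pi\}$ is not transient.
\end{defn}

A recurrent belief can be approximated by mixing posteriors that are almost revealed to be at least as close as it is. Every posterior is recurrent, and no recurrent belief lies in a transient set. Dynamic Coherence implies that posteriors with the same null sets are equal. Our axiom extends this property.

\begin{axm}[Strong Dynamic Coherence]
There are countably many transient sets such that any two beliefs that lie outside all of them and have the same null sets are equal.
\end{axm}

\begin{thm}\label{main}
For any $(S,\B)$ and any $\Sigma$, the following are equivalent.
\begin{itemize}
\item[(i)] $\{\succsim_E\}$ has an IU representation with a continuous, strictly quasi-convex distance.
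\item[(ii)] It satisfies the SEU Postulates, Consequentialism, and Strong Dynamic Coherence for some surprise measure.
\item[(iii)] It has an IU representation with a continuous, strictly convex distance.
\end{itemize}
The equivalence also holds with ``Lipschitz'' in (i) and (iii) and linear surprise in (ii).
\end{thm}

The idea of the construction is that each transient set $K$ gives Afriat numbers $\ell(A,K)$. These extend to a convex function that $\mu_E$ minimizes on $\Delta(E)$, perhaps not uniquely. Transience leaves room to bend this function near $K$ without changing its value at any posterior. The axiom ensures that every segment is bent somewhere. For necessity, the main step is to build a surprise measure from a distance that is merely continuous.

In most applications the axiom takes a simpler form.

\begin{prps}\label{simple}
Assume Axioms 1 and 2, and fix a surprise measure.
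\begin{itemize}
\item[(a)] If $\{\mu_E:E\in\Sigma\}$ is separable, then Strong Dynamic Coherence holds if and only if any two recurrent beliefs with the same null sets are equal.
\item[(b)] Strong Dynamic Coherence implies Dynamic Coherence. If $\Sigma$ is finite, the two are equivalent.
\end{itemize}
\end{prps}

Part (a) applies if $S$ or $\Sigma$ is countable, or if all posteriors have densities on $\mathbb R^n$. Part (b) yields the following statement, which contains Theorem 1 of DKT.

\begin{cor}\label{finite}
If $\Sigma$ is finite, then Axioms 1--3 are equivalent to IU, and to IU with a Lipschitz, strictly convex distance.
\end{cor}

\section{Complete Updating Rules}\label{complete}

\subsection{Uncountably Many States}

With uncountably many states, completeness is incompatible with IU, whatever axioms are imposed.

\begin{thm}\label{imposs}
Suppose $\Sigma$ contains uncountably many pairwise disjoint events together with their nonempty countable unions. Then no family of preferences has an IU representation. Consequently, if $\Sigma$ is complete and some family has an IU representation, then $\B$ is generated by a countable partition.
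\end{thm}

The proof uses neither continuity of the distance nor countable additivity of beliefs. Coherent complete rules, by contrast, always exist.

\begin{exm}[Well-ordered states]\label{wo}
Well-order $S$ and let $\mu_E=\delta_{\min E}$. If $\mu_B(A)=1$, then $\min A\le\min B$. Hence Dynamic Coherence holds.
\end{exm}

\subsection{Countably Many States}

If $\B$ is generated by a countable partition, we may treat its cells as the states. Two implications in the theorem of DKT still fail.

\begin{prps}\label{fail}
Let $S$ be countably infinite and $\Sigma$ complete.
\begin{itemize}
\item[(a)] Some family satisfies Axioms 1--3 and has no IU representation.
\item[(b)] Some family has an IU representation, but none with a lower semicontinuous distance.
\end{itemize}
\end{prps}

Combining part (a) with Theorem \ref{imposs}, Example \ref{wo}, and Corollary \ref{finite} gives the exact range of the original theorem for complete rules.

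\begin{cor}
For complete $\Sigma$, Axioms 1--3 characterize IU if and only if $\B$ is finite.
\end{cor}

For complete rules, the missing condition needs neither mixtures nor transient sets.

\begin{axm}[Limit Dynamic Coherence]
If $\ell(A_k,\mu_E)\to0$ and $\mu_{A_k}\to\pi\in\Delta(E)$, then $\pi=\mu_E$.
\end{axm}

Dynamic Coherence is the case of a constant sequence and a chain with no surprise.

\begin{thm}\label{count}
For any $(S,\B)$ and complete $\Sigma$, the following are equivalent.
\begin{itemize}
\item[(i)] $\{\succsim_E\}$ has an IU representation with a continuous distance.
\item[(ii)] $\B$ is generated by a countable partition, and $\{\succsim_E\}$ satisfies the SEU Postulates, Consequentialism, and Limit Dynamic Coherence for some surprise measure.
\item[(iii)] $\{\succsim_E\}$ has an IU representation with a continuous, strictly convex distance.
\end{itemize}
The equivalence also holds with ``Lipschitz'' in (i) and (iii) and linear surprise in (ii).
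\end{thm}

\subsection{Conditional Probability Systems}

A complete rule is a \emph{conditional probability system} (Myerson, 1986) if $\mu_F=\mu_E(\cdot\mid F)$ whenever $F\subseteq E$ and $\mu_E(F)>0$. DKT show that on finite spaces such systems are IU rules. Checking Limit Dynamic Coherence extends this as far as Theorem \ref{imposs} permits.

\begin{cor}\label{cps}
Every conditional probability system on a countable state space is generated by a Lipschitz, strictly convex distance.
\end{cor}

\section{Limits of the Characterization}\label{limits}

Proposition \ref{fail}(b) shows that continuity is a real restriction. The next two examples concern the other clauses of Theorem \ref{main}.

\begin{exm}[Strict quasi-convexity is needed]
Let $S=\{*,a,b,2,3,\dots\}$, with events $S$ and $E_n=\{a,b,n\}$ for $n\ge2$. Let $\mu=\delta_*$ and $\mu_{E_n}=(1-\frac1n)p_n+\frac1n\delta_n$, where $p_n$ alternates between $\delta_a$ and $\delta_b$. The continuous function
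\[
d(\pi)=-\pi(*)-\sum_{n\ge2}\max\{0,\,2^{-n}-\|\pi-\mu_{E_n}\|\}
\]
generates this rule, since the $n$th summand is positive only if $\pi(n)>0$ and $\pi(*)<1/4$. Let $m=(\delta_a+\delta_b)/2$. Any continuous generating distance $d'$ has $d'(\mu_{E_n})\le d'(m)$ for all $n$, so $\max\{d'(\delta_a),d'(\delta_b)\}\le d'(m)$. Hence $d'$ is not strictly quasi-convex.
\end{exm}

\begin{exm}[Countability is needed]
Take Example \ref{wo} on the nonempty Borel subsets of $[0,1]$, with linear surprise. A recurrent belief $\pi$ is a limit of mixtures of point masses, so it is discrete. Let $s$ be its first atom. A chain from $A$ to $\pi$ with total surprise below $\pi(s)$ ends in an event containing $s$, and its other links have zero surprise. So $\min A\le s$, and recurrence forces $\pi=\delta_s$. Thus recurrent beliefs are determined by their null sets, although no distance exists by Theorem \ref{imposs}.
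\end{exm}

It remains to justify the words ``for some surprise measure.'' One would prefer an axiom that, like Dynamic Coherence, simply forbids certain configurations. When $S$ and $\Sigma$ are countable, the rules form a Polish space $\mathcal R=\prod_{E\in\Sigma}\Delta(E)$. Call an axiom \emph{universal} if it requires a Borel condition on the pair (rule, $z$) to hold for every $z$ in some Polish space. Here $z$ may list infinitely many events, acts, and beliefs. Countably many universal axioms define a co-analytic subset of $\mathcal R$.

\begin{thm}\label{nonco}
There are countable $S$ and $\Sigma$ for which the set of rules generated by a continuous, strictly convex distance is not co-analytic. The same is true of the set generated by a continuous distance. Hence no countable list of universal axioms characterizes either set.
\end{thm}

For a fixed surprise measure, recurrence is a Borel condition on (rule, $\pi$), so Strong Dynamic Coherence is universal by Proposition \ref{simple}(a). Thus Lipschitz, strictly convex distances do have a universal characterization on these spaces, while no single surprise measure covers all continuous ones.

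\section{Related Literature}\label{lit}

The closest paper is DKT, whose proof applies the extension of Afriat (1967) by Matzkin (1991) to finitely many budget sets $\Delta(E)$. Dominiak, Kovach, and Tserenjigmid (2025) allow more general information and keep the state space finite. Other treatments of minimum distance updating include Perea (2009), Basu (2019), and Zhao (2022).

For infinite data sets, acyclicity is known to give weaker representations. Reny (2015) obtains a quasi-concave utility for linear budgets and shows that continuity and concavity can fail. De Pascale and Pegon (2026) obtain upper semicontinuous, quasi-concave utilities for linear budgets in separable Banach spaces. Quah and Tang (2026) obtain convex preferences for budgets with convex complements, a class that includes the sets $\Delta(E)$. Proposition \ref{fail} shows that in our setting such a preference may have no numerical representation. If no regularity is required, the existence of a distance is the classical problem of representing a partial order by a real function (Richter, 1966), and we offer no new criterion for it. Kannai (2004) studies when demand has a concave utility, and Nishimura, Ok, and Quah (2017) study continuous rationalization. Describing budgets by functions, as a surprise measure does, follows Forges and Minelli (2009).

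Several tools come from other fields. Chains with small total error, their link to Lipschitz Lyapunov functions, and the device of varying the metric to reach continuous ones come from topological dynamics; see Easton (1978), Fathi and Pageault (2015), and Akin and Wiseman (2017). We adapt these ideas to produce strictly convex functions. Lemma \ref{tight} and the countable case of Lemma \ref{env} are known (Protasov and Shirokov, 2009), and we include proofs for convenience. The function $h$ is an elementary substitute for the strictly convex renormings of Day (1955).

\appendix
\section{Proofs}

Replacing a distance $d$ by $(d-d(\mu))/(1+d-d(\mu))$ preserves minimizers, continuity, the Lipschitz property, and (strict) quasi-convexity. We call this \emph{normalizing} $d$.

\subsection{Lemmas}

\begin{lem}\label{tight}
Let $S$ be countable, and let $P_k$ be Borel probabilities on $\Delta(S)$ whose barycenters $\pi_k$ converge to $\pi$. Then a subsequence converges weakly to some $P$ with barycenter $\pi$.
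\end{lem}

\begin{proof}
Choose finite sets $F_j$ with $\sup_k\pi_k(F_j^c)\le4^{-j}$. The set $C_m=\{q:q(F_j^c)\le2^{-j}\text{ for all }j>m\}$ is closed and totally bounded, hence compact. Markov's inequality gives $P_k(C_m)\ge1-2^{-m}$, so Prokhorov's theorem gives the subsequence. The barycenter of the limit is $\pi$ because each map $q\mapsto q(s)$ is bounded and continuous.
\end{proof}

For $g:\Delta(S)\to[0,1]$, let $\hat g(\pi)$ be the supremum of $\sum_i\lambda_ig(q_i)$ over finite convex decompositions $\pi=\sum_i\lambda_iq_i$. Then $\hat g$ is concave and $g\le\hat g\le1$.

\begin{lem}\label{env}
Let $g$ be continuous. If $g$ is quasi-concave or $S$ is countable, then $\hat g$ is continuous.
\end{lem}

\begin{proof}
Let $\pi_k\to\pi$. Suppose $\pi=\sum_i\lambda_iq_i$ with all $\lambda_i>0$. Choose measurable $w_i\ge0$ that sum to one everywhere and satisfy $\lambda_iq_i=w_i\pi$. The measures $w_i\pi_k$ sum to $\pi_k$ and converge to $\lambda_iq_i$. Rescaling them to probabilities gives $\liminf\hat g(\pi_k)\ge\sum_i\lambda_ig(q_i)$. So $\hat g$ is lower semicontinuous. For upper semicontinuity, assume $\hat g(\pi_k)\to\gamma$. We show that $\hat g(\pi)\ge\gamma$.

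\emph{Case 1: $g$ is quasi-concave.} Fix $N$. Take a decomposition of $\pi_k$ that is optimal to within $1/N$, and merge the components $q$ with the same value of $\lfloor Ng(q)\rfloor$. By quasi-concavity,
\[
\pi_k=\sum_{i=0}^N\lambda_{ik}q_{ik},\qquad g(q_{ik})\ge\frac iN\ \text{ if }\lambda_{ik}>0,\qquad \sum_i\lambda_{ik}\frac iN\ge\hat g(\pi_k)-\frac2N.
\]
Let $\nu=\sum_k2^{-k}\pi_k$, and identify measures with their $\nu$-densities. The $\pi_k$ converge in $L^1(\nu)$, so they are uniformly integrable, and so are the $\lambda_{ik}q_{ik}\le\pi_k$. By the Dunford--Pettis theorem, along a subsequence each $\lambda_{ik}q_{ik}$ converges weakly to some $\lambda_iq_i$, where $\lambda_{ik}\to\lambda_i$ and $\sum_i\lambda_iq_i=\pi$. If $\lambda_i>0$, then $q_{ik}\to q_i$ weakly. The beliefs in $L^1(\nu)$ with $g\ge i/N$ form a closed convex set, which is weakly closed, so $g(q_i)\ge i/N$. Hence $\hat g(\pi)\ge\gamma-2/N$ for every $N$.

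\emph{Case 2: $S$ is countable.} Applying Lemma \ref{tight} to nearly optimal decompositions gives $P$ with barycenter $\pi$ and $\int g\,dP=\gamma$. Fix $\eta>0$. By separability, finitely many closed balls, on each of which $g$ varies by less than $\eta$, cover all but $\eta$ of the mass of $P$. Partition $\Delta(S)$ into Borel subsets of these balls and a remainder, and replace each piece of positive mass by its barycenter. A piece inside a ball has its barycenter in that ball. Hence $\hat g(\pi)\ge\gamma-2\eta$.
\end{proof}

\begin{lem}\label{nec}
Let a continuous $d:\Delta(S)\to[0,1]$ generate the rule.
\begin{itemize}
\item[(a)] If $d$ is quasi-convex or $S$ is countable, there are a surprise measure $c$ and $L>0$ such that
\begin{equation}\label{key}
d(\mu_E)-d(\pi)+\pi(E^c)\le L\,c(\pi,E)\quad\text{for all }\pi,E.
\end{equation}
If $d$ is Lipschitz, $c$ can be taken to be linear surprise.
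\item[(b)] If $d$ is quasi-convex, then for this $c$ there are countably many transient sets such that every $\pi$ outside them admits events $E_k$ with $\pi(E_k)\to1$ and $\liminf d(\mu_{E_k})\ge d(\pi)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $t\in[0,1]$ let $g_t=\max\{t-d,0\}$, which is quasi-concave if $d$ is quasi-convex. Each $\hat g_t$ is continuous by Lemma \ref{env}. Since $|\hat g_t-\hat g_{t'}|\le|t-t'|$, the family $\{\hat g_t\}$ is totally bounded in the supremum norm, and hence equicontinuous. Every decomposition of a belief in $\Delta(E)$ stays in $\Delta(E)$, where $g_{d(\mu_E)}$ vanishes. Therefore
\[
c(\pi,E)=\tfrac12\big(\hat g_{d(\mu_E)}(\pi)+\pi(E^c)\big)
\]
is a surprise measure, and (\ref{key}) holds with $L=2$.

The belief $\pi(\cdot\cap E)+\pi(E^c)\mu_E$ lies in $\Delta(E)$ and is within $2\pi(E^c)$ of $\pi$. So if $d$ is $M$-Lipschitz, (\ref{key}) holds for linear surprise with $L=2M+1$.

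(b) Let $\phi(\pi)=\sup_E\{d(\mu_E)-Lc(\pi,E)\}$, so that $\phi\le d$. Summing (\ref{key}) along a chain gives
\begin{equation}\label{chain}
d(\mu_A)\le\phi(\pi)+L\,\ell(A,\pi)\le d(\pi)+L\,\ell(A,\pi).
\end{equation}
For rationals $r<r'$, let $K=\{\pi:\phi(\pi)<r,\ d(\pi)>r'\}$ and $\epsilon=(r'-r)/L$. If $\ell(A,K)<\epsilon$, then $d(\mu_A)<r'$. So $U_\epsilon(K)$ lies in the closed convex set $\{d\le r'\}$, and $K$ is transient.

A belief $\pi$ outside all these sets has $\phi(\pi)=d(\pi)$. Choose $E_k$ with $d(\mu_{E_k})-Lc(\pi,E_k)\to d(\pi)$. Then $\liminf d(\mu_{E_k})\ge d(\pi)$, and (\ref{key}) gives $\pi(E_k^c)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Clearly (iii) implies (i).

\medskip\noindent\textbf{(i) implies (ii).} Axioms 1 and 2 are immediate. Normalize $d$, and take $c$ and the transient sets from Lemma \ref{nec}. Let $\pi$ lie outside these sets, with events $E_k$ as in the lemma. If $q\ll\pi$, then $q(E_k)\to1$, so $q(\cdot\mid E_k)\to q$ and
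\[
d(q)=\lim d\big(q(\cdot\mid E_k)\big)\ge\liminf d(\mu_{E_k})\ge d(\pi).
\]
If $\pi'$ also lies outside these sets and has the same null sets as $\pi$, it follows that $d((\pi+\pi')/2)\ge\max\{d(\pi),d(\pi')\}$. Strict quasi-convexity gives $\pi=\pi'$.

\medskip\noindent\textbf{(ii) implies (iii).} Let $K_1,K_2,\dots$ be the nonempty transient sets in the axiom. Choose $\epsilon_j\in(0,1]$ such that $U_j=U_{\epsilon_j}(K_j)$ misses $K_j$. Note that $\mu\in U_j$. Put
\[
v_j(A)=\ell(A,K_j)\in[0,1],\qquad \phi_j(\pi)=\sup_{E\in\Sigma}\{v_j(E)-c(\pi,E)\}.
\]
By the definition of a surprise measure, $\phi_j$ is convex and continuous, and $\phi_j\ge v_j(E)$ on $\Delta(E)$. In particular, $0\le\phi_j\le1$. Putting $E$ in front of a chain that starts at $A$ shows that $v_j(E)\le c(\mu_A,E)+v_j(A)$. Also $v_j(E)\le c(\pi,E)$ for $\pi\in K_j$. Hence
\[
\phi_j(\mu_A)=v_j(A)\ \text{ for all }A\in\Sigma,\qquad \phi_j=0\ \text{ on }K_j.
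\]

With $h$ from (\ref{h}) and $m\ge1$, define the strictly convex function
\[
\psi_{jm}(\pi)=\frac{\epsilon_j}{2}\inf_{q\in U_j}\|\pi-q\|-\frac{1-h(\pi)}{m}.
\]
If $v_j(A)<\epsilon_j$, then $\mu_A\in U_j$ and $\psi_{jm}(\mu_A)\le0$. Otherwise $\psi_{jm}(\mu_A)\le\epsilon_j\le v_j(A)$. So $d_{jm}=\max\{\phi_j,\psi_{jm}\}$ equals $v_j(A)$ at $\mu_A$ and is at least $v_j(A)$ on $\Delta(A)$. Each $d_{jm}$ is convex and continuous with values in $[0,1]$. Therefore
\[
d=\sum_{j,m}2^{-j-m}d_{jm}
\]
is convex and continuous, and $\mu_A$ minimizes it on $\Delta(A)$. With linear surprise every $d_{jm}$ is $2$-Lipschitz, and so is $d$.

Take $\pi\ne\pi'$. All beliefs in the open segment between them have the same null sets, so one of them, say $q$, lies in some $K_j$. As $U_j$ is closed and misses $q$, we have $\psi_{jm}(q)>0=\phi_j(q)$ for large $m$. Then $d_{jm}=\psi_{jm}$ near $q$, so $d_{jm}$ is not affine on the segment. Being convex, it lies strictly below its chord at every interior point. Hence $d$ is strictly convex, and its minimizers are unique. \qed

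\subsection{Proof of Proposition \ref{simple}}

(a) Necessity holds because recurrent beliefs lie in no transient set. For sufficiency, we cover the nonrecurrent beliefs by countably many transient sets. The set $C=\cco\{\mu_E:E\in\Sigma\}$ is separable, and its complement is transient. If $\pi$ is not recurrent, it lies outside the closed set $U_{2\epsilon}(\{\pi\})$ for some $\epsilon>0$. Choose an open neighborhood $K$ of $\pi$ that misses this set and on which $\sup_E|c(\cdot,E)-c(\pi,E)|<\epsilon$. Then $U_\epsilon(K)\subseteq U_{2\epsilon}(\{\pi\})$, so $K$ is transient. By the Lindel\"of property, countably many such neighborhoods cover the nonrecurrent beliefs in $C$.

(b) Take a cycle as in Axiom 3. Every mixture $\pi$ of $\mu_{A_1}$ and $\mu_{A_n}$ lies in $\Delta(A_n)$. So $\ell(A_1,\pi)=\ell(A_n,\pi)=0$, and $\pi$ is recurrent. The proper mixtures have the same null sets, so Strong Dynamic Coherence gives $\mu_{A_1}=\mu_{A_n}$.

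Conversely, let $\Sigma$ be finite, assume Dynamic Coherence, and let $\pi$ be recurrent. Take $\epsilon$ below every positive value of $c(\mu_B,A)$ and $c(\pi,A)$. Then $\pi=\sum_j\lambda_j\mu_{B_j}$ with all $\lambda_j>0$, where each $B_j$ starts a chain with no surprise that ends in an event $E_j$ with $\pi(E_j)=1$. Thus $\mu_{B_i}(E_j)=1$ for all $i,j$. Dynamic Coherence gives first $\mu_{B_j}=\mu_{E_j}$ and then $\mu_{E_i}=\mu_{E_j}$. So $\pi$ is a posterior. Posteriors $\mu_A,\mu_B$ with the same null sets satisfy $\mu_A(B)=\mu_B(A)=1$ and are therefore equal. Now apply (a). \qed

\subsection{Proof of Theorem \ref{imposs}}

Let $\{B_i\}_{i\in I}$ be the disjoint events, and suppose $d$ generates a rule. For nonempty countable $J\subseteq I$, let $\mu^J$ be the posterior after $\bigcup_{i\in J}B_i$, and let $v(J)=d(\mu^J)\ge d(\mu)$. Enlarging $J$ weakly lowers $v$. So for any nonempty $I'\subseteq I$, the infimum of $v$ over the nonempty countable subsets of $I'$ is attained, at the union of a minimizing sequence.

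For each countable ordinal $\alpha$, recursively choose such a minimizer $J_\alpha$ in the uncountable set $I\setminus\bigcup_{\beta<\alpha}J_\beta$. If $\alpha<\beta$, then $v(J_\alpha\cup J_\beta)=v(J_\alpha)$. By uniqueness of minimizers, $\mu^{J_\alpha\cup J_\beta}=\mu^{J_\alpha}$. The belief $\mu^{J_\beta}$ is also available after this event, and it differs from $\mu^{J_\alpha}$ because the two live on disjoint sets. Hence $v(J_\alpha)<v(J_\beta)$. The intervals $(v(J_\alpha),v(J_{\alpha+1}))$ form an uncountable family of disjoint nonempty open intervals, which is impossible.

Now let $\Sigma$ be complete, and suppose an IU representation exists. By the first part, every disjoint family of events is countable. Given $s$, take a maximal disjoint family of events that omit $s$. The complement $C_s$ of its union is measurable and contains $s$. By maximality, every event inside $C_s$ contains $s$, so $C_s$ is an atom of $\B$. The distinct atoms partition $S$, are countably many, and generate $\B$. \qed

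\subsection{Proof of Proposition \ref{fail}}

Let $S=\{0,1,2,\dots\}$, fix a full-support belief $\nu$, and write $\nu_F=\nu(\cdot\mid F)$.

(a) Take infinite sets $F_\alpha\subseteq S$, for $\alpha<\omega_1$, with pairwise finite intersections. (Identify $S$ with the nodes of the infinite binary tree and take distinct branches.) List the $F_\alpha$ in order, followed by $\{0\},\{1\},\dots$. Let $F(E)$ be the first listed set contained in $E$, and put $\mu_E=\nu_{F(E)}$. If $\mu_B(A)=1$, then $F(A)$ comes no later than $F(B)$, so Dynamic Coherence holds.

For $\alpha<\beta$, no third $F_\gamma$ is contained in $F_\alpha\cup F_\beta$, so $F(F_\alpha\cup F_\beta)=F_\alpha$. A distance would therefore make $\alpha\mapsto d(\nu_{F_\alpha})$ strictly increasing on $\omega_1$, which is impossible.

(b) Call the events $\{0,n,n+1\}$ with $n\ge1$ exceptional, and give them the posterior $\nu_{\{0,n+1\}}$. For all other events let $\mu_E=\nu_E$. For nonexceptional $F$, put
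\[
d(\nu_F)=\begin{cases}1-\nu(F)&\text{if }|F|\ge3,\\ 1+1/n&\text{if }F=\{0,n\},\ n\ge1,\\ 3&\text{if }F\text{ is any other pair},\\ 4&\text{if }|F|=1,\end{cases}
\]
and let $d=5$ at all other beliefs. This $d$ generates the rule. Any generating distance $d'$ satisfies $d'(\delta_0)>d'(\nu_{\{0,1\}})>d'(\nu_{\{0,2\}})>\cdots$. Since $\nu_{\{0,n\}}\to\delta_0$, it is not lower semicontinuous. \qed

\subsection{Proof of Theorem \ref{count}}

Clearly (iii) implies (i).

\medskip\noindent\textbf{(i) implies (ii).} By Theorem \ref{imposs} we may take $S$ countable. Normalize $d$ and take $c$ from Lemma \ref{nec}(a). Inequality (\ref{chain}) uses only (\ref{key}), so it holds here. If $\ell(A_k,\mu_E)\to0$ and $\mu_{A_k}\to\pi\in\Delta(E)$, it gives $d(\pi)=\lim d(\mu_{A_k})\le d(\mu_E)$. Hence $\pi=\mu_E$.

\medskip\noindent\textbf{(ii) implies (iii).} Take $S$ countable. By Proposition \ref{simple}(a) and Theorem \ref{main}, it suffices to show that a recurrent belief $\pi$ with support $E$ equals $\mu_E$.

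Given $\eta>0$, choose a finitely supported $q\in\Delta(E)$ with $\sup_F|c(q,F)-c(\mu_E,F)|\le\eta$. For some $M>1$ we have $q\le M\pi$, so $\pi$ is a mixture that puts weight $1/M$ on $q$. Concavity and nonnegativity give $c(q,F)\le Mc(\pi,F)$ for all $F$. Hence
\[
\ell(A,\mu_E)\le\eta+M\,\ell(A,\pi)\quad\text{for all }A.
\]
As $\eta$ is arbitrary and $\pi$ is recurrent, $\pi\in\cco W_k$ for every $k$, where $W_k=\{\mu_A:\ell(A,\mu_E)<1/k\}$.

Choose finitely supported probabilities $P_k$ on $W_k$ whose barycenters converge to $\pi$, and let $P$ be a limit as in Lemma \ref{tight}. The sets $W_k$ decrease, so $P(\overline{W_k})=1$ for every $k$ by the portmanteau theorem. Also $P(\Delta(E))=1$, because $\pi(E)=1$. By Limit Dynamic Coherence, $\Delta(E)\cap\bigcap_k\overline{W_k}=\{\mu_E\}$. So $P$ is concentrated at $\mu_E$, and $\pi=\mu_E$. \qed

\subsection{Proof of Corollary \ref{cps}}

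We verify Limit Dynamic Coherence for linear surprise. Let $\ell(A_k,\mu_E)\to0$ and $\mu_{A_k}\to\pi\in\Delta(E)$. Choose chains $A_k=B^k_1,\dots,B^k_{n_k}=E$ with $\epsilon_k=\sum_i\mu_{B^k_{i+1}}(S\setminus B^k_i)\to0$. After discarding finitely many $k$, we have $\epsilon_k<1$ and $\mu_{A_k}(E)>0$. Let $\nu$ be the posterior after the union of all the $B^k_i$.

One of these countably many events has positive $\nu$-probability, and any such event $B$ has $\mu_B=\nu(\cdot\mid B)$. Positivity therefore passes from $B^k_{i+1}$ to $B^k_i$ and from $A_k$ to $E$, so it holds for all of them. It follows that
\[
\nu(E)-\nu(A_k)\le\sum_i\nu(B^k_{i+1}\setminus B^k_i)\le\epsilon_k,\qquad \nu(A_k\setminus E)\le\mu_{A_k}(E^c)\to0.
\]
Thus $\nu(A_k\triangle E)\to0$, and $\mu_{A_k}\to\mu_E$. Now apply Theorem \ref{count}. \qed

\subsection{Proof of Theorem \ref{nonco}}

Let $\mathbb T$ be the set of finite sequences of positive integers, indexed from $0$. Write $|\tau|$ for the length of $\tau$ and $\tau n$ for its extension by $n$. A tree is a nonempty subset of $\mathbb T$ closed under initial segments. In the Polish space of trees, those with an infinite branch form a complete analytic set, which is not co-analytic (Kechris, 1995, Theorem 27.1). Continuous preimages of co-analytic sets are co-analytic. So it suffices to map trees continuously to rules in such a way that both sets in the theorem have this preimage.

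The states are $*$, $o$, the sequences $\tau\in\mathbb T$, and a copy $\tau'$ of each nonempty sequence. The events are
\[
S,\qquad B_\tau=\{o,\tau\},\qquad A_{\tau n}=\{\tau,(\tau n)',\tau n\}.
\]
Two distinct events other than $S$ share at most one state. Given a tree $T$, let $N$ be the set of sequences that dominate, coordinatewise, some member of $T$ of the same length. Define a rule by $\mu=\delta_*$ and
\[
\mu_{A_{\tau n}}=\frac{n\delta_\tau+\delta_{(\tau n)'}}{n+1},\qquad
\mu_{B_\tau}=\begin{cases}\delta_o&\text{if }\tau=\emptyset,\\ \frac12(\delta_o+\delta_\tau)&\text{if }\emptyset\ne\tau\in N,\\ \delta_\tau&\text{if }\tau\notin N.\end{cases}
\]
Each posterior depends on finitely many nodes of $T$, so the rule is continuous in $T$.

\medskip\noindent\textbf{A continuous distance gives a branch.} Call $\tau$ \emph{high} if $d(\delta_\tau)>d(\delta_o)$. The events $B_\tau$ show that $\emptyset$ is high and that every high sequence is in $N$. If $\tau$ is high, then $d(\delta_{\tau n})>d(\mu_{A_{\tau n}})\to d(\delta_\tau)$, so $\tau n$ is high for large $n$. Hence some infinite sequence has all its initial segments in $N$. The members of $T$ dominated by these segments form an infinite, finitely branching tree. By K\"onig's lemma, $T$ has an infinite branch.

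\medskip\noindent\textbf{A branch gives a continuous, strictly convex distance.} Let $b$ be an infinite branch of $T$, and let $H=\{\tau:\tau(i)\ge b(i)\text{ for all }i<|\tau|\}\subseteq N$. Put $a_\tau=1$ for $\tau\in H$ and $a_\tau=-1$ otherwise. Put $a_{(\tau n)'}=a_\tau$, $a_o=0$, and $a_*=-11$. Define
\begin{align*}
r_\tau(\pi)&=\sum_{n\ge1}2^{-n}\min\{\pi(\tau),\,n\pi((\tau n)')\}+4\min\Big\{\pi(\tau),\sum_{n<b(|\tau|)}n\pi((\tau n)')\Big\},\\
d(\pi)&=\sum_sa_s\pi(s)-\sum_\tau r_\tau(\pi)-4\min\{\pi(o),\,\pi(N\setminus\{\emptyset\})\}.
\end{align*}
Each $r_\tau$ is concave and continuous, with $0\le r_\tau(\pi)\le5\pi(\tau)$. The sum over $\tau$ thus converges uniformly along any convergent sequence of beliefs. So $d$ is convex and continuous. We check that it generates the rule.

On $\Delta(S)$, we have $d(\pi)\ge-11\pi(*)-10(1-\pi(*))$ and $d(\delta_*)=-11$, so $\delta_*$ is the unique minimizer.

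On $\Delta(B_\tau)$, the function $d$ equals $a_\tau\pi(\tau)$, less $4\min\{\pi(o),\pi(\tau)\}$ when $\emptyset\ne\tau\in N$. In each of the three cases its unique minimizer is $\mu_{B_\tau}$.

On $\Delta(A_{\tau n})$, let $x,y,z$ be the masses of $\tau,(\tau n)',\tau n$. Then
\[
d=a_\tau+(a_{\tau n}-a_\tau)z-w\min\{x,ny\},\qquad w=2^{-n}+4\cdot\mathbf 1\{n<b(|\tau|)\}.
\]
For fixed $z$, the term $\min\{x,ny\}$ is maximized only at $x=ny$, with value $(1-z)n/(n+1)$. The resulting coefficient of $z$ is $a_{\tau n}-a_\tau+wn/(n+1)$. It is positive, because $a_{\tau n}=a_\tau$ unless $n<b(|\tau|)$, and in that case $wn/(n+1)>2$. So $\mu_{A_{\tau n}}$ is the unique minimizer.

Finally, normalize $d$ and apply Lemma \ref{nec}(b). Let $\pi$ lie outside the transient sets, with events $E_k$ as in the lemma. If $\pi$ has two atoms, then $E_k$ eventually contains both. At most two events do, so some event $E$ occurs infinitely often. Then $\pi(E)=1$ and $d(\pi)\le d(\mu_E)$, so $\pi=\mu_E$. Thus two such beliefs with the same support are both point masses or both posteriors. In either case they are equal, since an IU rule is dynamically coherent. Strong Dynamic Coherence holds, and Theorem \ref{main} gives a continuous, strictly convex distance. \qed

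\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Afriat, S. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8.

Akin, E., and J. Wiseman (2017). Chain recurrence for general spaces. arXiv:1707.09601.

Anscombe, F., and R. Aumann (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34.

Arrow, K. (1970). \emph{Essays in the Theory of Risk-Bearing}. North-Holland.

Basu, P. (2019). Bayesian updating rules and AGM belief revision. \emph{Journal of Economic Theory} 179.

Day, M. (1955). Strict convexity and smoothness of normed spaces. \emph{Transactions of the AMS} 78.

De Pascale, L., and P. Pegon (2026). The quasi-convex Rockafellar theorem. arXiv:2610.20542.

Dominiak, A., M. Kovach, and G. Tserenjigmid (2023). Inertial updating. arXiv:2303.06336.

Dominiak, A., M. Kovach, and G. Tserenjigmid (2025). Inertial updating with general information. arXiv:2502.00958.

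Easton, R. (1978). Chain transitivity and the domain of influence of an invariant set. \emph{Lecture Notes in Mathematics} 668.

Fathi, A., and P. Pageault (2015). Aubry--Mather theory for homeomorphisms. \emph{Ergodic Theory and Dynamical Systems} 35.

Forges, F., and E. Minelli (2009). Afriat's theorem for general budget sets. \emph{Journal of Economic Theory} 144.

Kannai, Y. (2004). When is individual demand concavifiable? \emph{Journal of Mathematical Economics} 40.

Kechris, A. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Matzkin, R. (1991). Axioms of revealed preference for nonlinear choice sets. \emph{Econometrica} 59.

Myerson, R. (1986). Multistage games with communication. \emph{Econometrica} 54.

Nishimura, H., E. Ok, and J. Quah (2017). A comprehensive approach to revealed preference theory. \emph{American Economic Review} 107.

Ortoleva, P. (2012). Modeling the change of paradigm: Non-Bayesian reactions to unexpected news. \emph{American Economic Review} 102.

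Perea, A. (2009). A model of minimal probabilistic belief revision. \emph{Theory and Decision} 67.

Protasov, V., and M. Shirokov (2009). Generalized compactness in linear spaces and its applications. \emph{Sbornik: Mathematics} 200. arXiv:1002.3610.

Quah, J., and R. Tang (2026). Revealed convex preference. arXiv:2610.34771.

Reny, P. (2015). A characterization of rationalizable consumer behavior. \emph{Econometrica} 83.

Richter, M. (1966). Revealed preference theory. \emph{Econometrica} 34.

Zhao, C. (2022). Pseudo-Bayesian updating. \emph{Theoretical Economics} 17.

\endgroup
\end{document}
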